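# Fixed-Parameter Sensitivity Oracles of Near-Optimal Size

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-Path Sensitivity Oracle preprocesses a directed graph $G$ and then decides, for any set $F$ of at most $f$ edges, whether $G-F$ has a simple path with $k$ edges. Bilò et al. [ITCS 2022] gave a fast deterministic oracle of size $O(k^{f+1})$. They also gave a randomized one whose size and query time are both about $\binom{f+k}{f}$.

We construct a deterministic oracle of size $\binom{f+k}{f}$ with query time $(1+f/k)^k\le e^f$, up to factors polynomial in $f$ and $\log k$. It is one end of a space-time trade-off that holds for all $f$ and $k$.

We also prove an unconditional space lower bound. Every oracle needs $\Omega\big(\binom{f+k}{f}\big)$ words if $f^3\log_2 k\le k$. For all other parameters, the same bound holds up to a factor $2^{O(\min\{f,k\})}f^2$. Finally, size $\binom{f+k}{f}^{O(1)}$ and polynomial query time cannot be achieved together for all parameters, unless every problem in $\mathsf{WK}[1]$ has a polynomial Turing compression.

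Our construction also yields deterministic replacement path coverings of near-optimal size that can be queried without scanning them.

## 1 Introduction

A sensitivity oracle stores enough about a network to answer questions after a few links have failed. This is especially useful for NP-hard questions, where recomputing the answer takes exponential time. Bilò et al. [2] initiated the study of such oracles for fixed-parameter tractable problems, with $k$-Path as their leading example.

Let $G=(V,E)$ be a directed graph on $n$ vertices, and let $f\ge1$ and $k\ge2$. A *$k$-path* is a simple path with $k$ edges. (Counting vertices instead shifts $k$ by one.) A *$k$-Path Sensitivity Oracle* ($k$-PSO) receives a set $F\subseteq E$ with $|F|\le f$ and decides whether $G-F$ contains a $k$-path. Size is measured in words of $\Theta(\log n)$ bits, and an address may occupy several words. Throughout, we write
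$$B=\binom{f+k}{f},$$
and $O^*(\cdot)$ hides factors polynomial in $f$ and $\log k$. It hides no dependence on $n$.

Two oracles are given in [2]. The first is a lookup tree of size $O(k^{f+1})$ with query time $O(f^2)$. The second samples $O^*(B\log n)$ paths and scans all of them on every query. Alman and Hirsch [1] obtained query time $f^22^k\operatorname{poly}(k)$, even with edge insertions, but their space is quadratic in $n$. Bilò, Choudhary, Cohen, Friedrich, and Schirneck [4] accelerated the sampling oracle in the range $f=o(\log k)$. We know of no earlier space lower bound for $k$-PSOs. The one in [1] relies on insertions.

The sampling approach comes from the $(L,f)$-*replacement path coverings* (RPCs) of Weimann and Yuster [12], which Karthik and Parter [9] derandomized. An RPC is a family of subgraphs with a subfamily for each $F$. The members of this subfamily avoid $F$. Whenever two vertices have a shortest path in $G-F$ with at most $L$ edges, some member contains such a path.

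For $f=O(L)$, the optimal number of subgraphs was recently shown to be $\binom{L+f}{f}$, up to $\operatorname{poly}(f,\log n)$ factors [5]. That construction has to scan the whole family, and [5] asks for faster queries at the same size. For $f=o(\log L)$, a randomized construction with fast queries appears in [3], which asks for a deterministic one. The lower bounds in [3, 5, 9] count subgraphs and do not apply to general data structures.

### 1.1 Our contribution

For an integer $1\le\lambda\le f$, put
$$T_\lambda=\Big(1+\frac{\lambda}{k}\Big)^k\le e^\lambda,\qquad S_\lambda=\Big(1+\frac{k}{\lambda}\Big)^f\,T_\lambda .$$
Our first result is proved in Section 2.

**Theorem 1.** *For all $f$, $k$, and $\lambda$, there is a deterministic $k$-PSO of size $O^*(S_\lambda)$ with query time $O^*(T_\lambda)$. Its construction makes $O(k^f)$ calls to a $k$-Path algorithm and takes $k^{O(f)}$ additional time. For $\lambda=f$, the size is $O^*(B)$ and the query time is $O^*((1+f/k)^k)$.*

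Each call takes $2^{k+o(k)}\operatorname{poly}(n)$ deterministic time [11]. The following table omits factors polynomial in $f$ and $\log k$.

| Reference | Size | Query time | Remarks |
|---|---|---|---|
| [2] | $k^{f+1}$ | $1$ | deterministic |
| [2] | $Bk\log n$ | $B\log n$ | randomized |
| [1] | $2^k\operatorname{poly}(k)\,n^2$ | $2^k\operatorname{poly}(k)$ | randomized |
| [4] | $Bk^{1+o(1)}\operatorname{polylog} n$ | $k^{o(1)}\operatorname{polylog} n$ | randomized, $f=o(\log k)$ |
| Theorem 1, $\lambda=f$ | $B$ | $(1+f/k)^k$ | deterministic |
| Theorem 1, $\lambda=\lceil\ln k\rceil$ | $k\,(1+k/\ln k)^f$ | $k$ | deterministic, $f\ge\ln k$ |

Compared with the sampling oracle of [2], we remove the randomness and the dependence on $n$, and we divide the query time by $(1+k/f)^f$. For $f=k$ and any fixed $\varepsilon>0$, we get query time $O^*(2^{\varepsilon k})$ with size $2^{O(k)}$.

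In Section 3, we show that the size $B$ is essentially optimal, regardless of query and preprocessing time.

**Theorem 2.** *For all $f,k$ and sufficiently large $n$, every $k$-PSO for $n$-vertex directed graphs needs, in the worst case,*

1. *$\Omega(B)$ words, if $f^3\log_2k\le k$;*
2. *$\Omega_\varepsilon(2^{-\varepsilon f}B)$ words for every $\varepsilon>0$, if $k/f$ exceeds a constant depending on $\varepsilon$;*
3. *$2^{-O(\min\{f,k\})}B/f^2$ words, without any restriction.*

*This also holds for randomized oracles that, with probability at least $1/2$, answer all queries correctly.*

Ideally, one would combine the optimal size with the polynomial query time of the lookup tree. Theorem 1 does so for $f=O(\log k)$. In Section 4, we rule this out for general parameters, under the usual conjecture on Turing kernelization [8]. A *polynomial Turing compression* is a polynomial-time algorithm that may query some fixed language on strings of length polynomial in the parameter.

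**Theorem 3.** *Suppose there is a $k$-PSO, for all $f$ and $k$, that has size $B^{O(1)}\operatorname{poly}(n)$ and a deterministic query algorithm running in time $\operatorname{poly}(f,k,n)$. Then every problem in $\mathsf{WK}[1]$ has a polynomial Turing compression.*

The proof of Theorem 3 uses $f$ much larger than $k$. For $f\le k$, our evidence is weaker: the trade-off in Theorem 1 is optimal for the covering method (Lemma 11). We leave open whether other methods are faster in that range. We also do not determine the exact factor in parts 2 and 3 of Theorem 2.

Our construction answers the two questions from [3, 5], up to $\operatorname{poly}(f,\log n)$ factors.

**Corollary 4.** *For all $f\ge 1$ and $2\le L<n$, every graph with positive edge weights has an $(L,f)$-RPC with $\binom{L+f}{f}\operatorname{poly}(f,\log n)$ subgraphs and query time $(1+f/L)^L\operatorname{poly}(f,\log n)$. It can be computed deterministically in time $n^{O(f)}$.*

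**Techniques.** The upper bound builds on the sampling trees of [3, 4]. There, a query follows a single branch and succeeds with a probability that is exponentially small in the height. We instead tune the trees so that the nodes compatible with a query form a critical branching process, and we explore all of them. Christiani and Pagh [6] used such processes for similarity search. Hashing the edges and using conditional expectations are familiar from [9] and [3], respectively.

For the lower bounds, a path has to remember a choice while it crosses edges shared by many other paths. We use binary trees that are glued along edges traversed in opposite directions. This device comes from the hardness proof for directed $k$-Path in [13, Section 8]. We give a self-contained version of it and apply it to oracles.

## 2 Sensitivity Oracles for the $k$-Path Problem

We identify paths with their edge sets. First we reduce $G$ to a small set system. Then we build an index that finds a member of this system avoiding $F$. Throughout the section, let $p=\lambda/(\lambda+k)$. Then
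$$T_\lambda=(1-p)^{-k},\qquad S_\lambda=p^{-f}(1-p)^{-k},\qquad B\le S_\lambda\le e^f(k+1)^f .$$
The bound $B\le S_\lambda$ holds because $Bp^f(1-p)^k$ is a binomial probability.

### 2.1 Relevant Paths and Edges

The first step is a form of the representative families of Monien [10]. We use Frankl's skew version of Bollobás's theorem [7]. It concerns pairs of sets $(P_j,I_j)$ with $|P_j|\le a$, $|I_j|\le b$, and $P_j\cap I_j=\emptyset$. If $P_i\cap I_j\ne\emptyset$ for all $i<j$, then there are at most $\binom{a+b}{b}$ pairs.

**Lemma 5.** *With $O(k^f)$ calls to a $k$-Path algorithm and $k^{O(f)}$ additional time, we can compute a family $\mathcal P$ of at most $B$ many $k$-paths and a set $U$ of at most $fB$ edges with the following property. For all $F$ with $|F|\le f$, the graph $G-F$ has a $k$-path if and only if some $P\in\mathcal P$ avoids $F\cap U$.*

*Proof.* We build the lookup tree of [2] in breadth-first order. Each node has a set $I$ of edges, which is empty at the root. The node stores a $k$-path of $G-I$, or the fact that none exists. If it stores a path $P$ and $|I|<f$, it gets a child with set $I\cup\{e\}$ for every $e\in P$.

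We add one rule: if a previously found path avoids $I$, the node reuses it. Let $\mathcal P$ consist of all paths found. Let $U$ consist of the edges of the paths found at depth less than $f$.

A path found at a node with set $I$ avoids $I$, while all earlier paths meet $I$. Frankl's theorem therefore gives
$$|\mathcal P|\le B,\qquad |U|\le k\binom{k+f-1}{f-1}=\frac{kf}{k+f}\,B\le fB .$$

Given $F$, start at the root. While the current path meets $F$, move to the child of an edge in the intersection. Every visited node has $I\subseteq F\cap U$. At depth $f$ we have $I=F$, so the walk stops there at the latest. It ends either with a path in $\mathcal P$ that avoids $F$, or with a set $I\subseteq F\cap U$ that meets every $k$-path of $G$. This proves the equivalence. ∎

For a decision oracle, each node at depth $f$ needs only one bit. The lookup tree then has size $O(k^f)$. By Theorem 2, the optimal size for constant $f$ is thus $\Theta(k^f)$ words.

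### 2.2 Critical Sampling Forests

Let $M=2fk$ and call the numbers $1,\dots,M+f$ *buckets*. A *demand* is a pair $(C,D)$ of disjoint sets of buckets with $|C|=f$ and $|D|\le k$. Later, $C$ will represent the failures and $D$ a surviving path.

Let $Q$ be the power of two with $2f\le Q<4f$, and let $\rho=1-1/Q$. Then $\rho^f\ge1/2$. Let $h$ be the least integer with $\rho^h\le p$. We have $h=O(f\log k)$ and $\rho^{-fh}\le2p^{-f}$.

For $0\le i\le h$, let $n_i$ be the least power of two that is at least $\rho^{-fi}$. Then $n_0=1$, each ratio $n_i/n_{i-1}$ is $1$ or $2$, and
$$1\le n_i\rho^{fi}<2. \tag{1}$$

A *sampling forest* consists of $t=\lceil8(h+1)T_\lambda\rceil$ trees of height $h$. Each node at depth $i-1$ has $n_i/n_{i-1}$ children. The number of leaves is $tn_h=O(hS_\lambda)$.

For every bucket $a$ and depth $1\le i\le h$, the forest has a function $\psi_{a,i}$ from its nodes at depth $i$ to $\{0,\dots,Q-1\}$. These functions define a set $A_v$ of buckets at every node $v$. At a root, $A_v$ contains all buckets. At a node $v$ of depth $i$ with parent $u$, we set
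$$A_v=\{a\in A_u:\psi_{a,i}(v)\ne0\}.$$

To describe the functions succinctly, let $w$ be least with $2^w\ge\max\{Q,tn_h\}$, so that $w=O(f\log k)$. Number the nodes of each depth consecutively and view the numbers as elements of $\mathbb F_{2^w}$. The value $\psi_{a,i}(v)$ consists of the last $\log_2Q$ bits of $\alpha_{a,i}v+\beta_{a,i}$. We store only the coefficients, which takes $O^*(k)$ words. One evaluation takes $O^*(1)$ time.

Given a demand $(C,D)$, call a node $v$ *active* if $C\subseteq A_v$. Call a leaf $v$ *good* if it is active and $D\cap A_v=\emptyset$. The forest *serves* the demand if it has a good leaf and fewer than $8t(h+1)$ active nodes.

**Lemma 6.** *For any set $\mathcal D$ of demands, a sampling forest serving at least half of them can be computed deterministically in time $|\mathcal D|\cdot k^{O(f)}$.*

*Proof.* First choose all coefficients independently and uniformly at random. Each function $\psi_{a,i}$ then has uniform, pairwise independent values, and different functions are independent.

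Fix a demand. Let $X$ count the good leaves and $Y$ the active nodes. By (1),
$$\mathbb E[Y]=t\sum_{i=0}^h n_i\rho^{fi}\le2t(h+1)$$
and
$$\mu:=\mathbb E[X]=tn_h\rho^{fh}(1-\rho^h)^{|D|}\ge t(1-p)^k\ge8(h+1).$$

Leaves in different trees have distinct ancestors at every depth, so the events that they are good are independent.

Now let $v,v'$ be leaves of the same tree, possibly equal, whose lowest common ancestor has depth $i$. Below that ancestor, the function values along the branch to $v'$ are independent of all values along the branch to $v$. Hence
$$\Pr[v\text{ and }v'\text{ are good}]\le\Pr[v\text{ is good}]\cdot\rho^{f(h-i)}.$$
For fixed $v$ and $i$, there are at most $n_h/n_i\le2\rho^{-f(h-i)}$ choices of $v'$. Summing over $v$ and $i$ gives $\operatorname{Var}[X]\le2(h+1)\mu\le\mu^2/4$.

It follows that the nonnegative variable
$$\Phi=\Big(\frac X\mu-1\Big)^2+\frac{Y}{8t(h+1)}$$
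has expectation at most $1/2$. If the demand is not served, then $\Phi\ge1$. So it suffices to find coefficients for which the sum of $\Phi$ over $\mathcal D$ is at most $|\mathcal D|/2$.

We fix the pairs $(\alpha_{a,i},\beta_{a,i})$ one at a time. Each time, we try all $4^w=k^{O(f)}$ values and minimize the conditional expectation of the sum. This expectation is a linear combination of probabilities of events that concern one or two nodes $v,v'$. Each probability is a product over the buckets. For a single bucket $a$, the probabilities of $a\in A_v$ and of $a\in A_v\cap A_{v'}$ are products over the depths. The other membership patterns follow by inclusion-exclusion. The conditional expectations can therefore be computed exactly within the stated time. ∎

### 2.3 Indexed Coverings

Let $\mathcal P$ be a nonempty family of subsets of a nonempty set $U$, each with at most $k$ elements. A *covering* for $\mathcal P$ is a list $\mathcal A$ of subsets of $U$, together with a sublist $\mathcal A_F$ for every $F\subseteq U$ with $|F|\le f$, such that:

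- every member of $\mathcal A_F$ contains $F$;
- every $P\in\mathcal P$ that avoids $F$ also avoids some member of $\mathcal A_F$.

**Lemma 7.** *Let $\Lambda=\lceil\log_2(2|\mathcal P||U|)\rceil$. There is a covering for $\mathcal P$ with $O^*(\Lambda^2S_\lambda)$ members. It has an index of size $O^*(\Lambda(|U|+k))$ that, given $F$, reports the positions of the members of $\mathcal A_F$ in time $O^*(\Lambda^2T_\lambda)$. Both can be computed deterministically in time $(|\mathcal P||U|k^f)^{O(1)}$.*

*Proof.* We first map the elements to buckets. Let $R=4f\Lambda$ and consider independent, uniformly random maps $\phi_1,\dots,\phi_R\colon U\to\{1,\dots,M\}$. For $P\in\mathcal P$ and $u\in U\setminus P$, let $Z_{P,u}$ count the indices $j$ with $\phi_j(u)\in\phi_j(P)$. Each index is counted with probability at most $k/M=1/(2f)$. Thus
$$\mathbb E\Big[\sum_{P,u}2^{Z_{P,u}}\Big]\le|\mathcal P||U|\Big(1+\frac1{2f}\Big)^R<2^\Lambda e^{2\Lambda}<2^{4\Lambda}=2^{R/f}.$$

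We fix the values $\phi_j(u)$ one at a time by conditional expectations. This takes polynomial time, since each term is a product over $j$. The resulting maps satisfy $Z_{P,u}<R/f$ for all pairs. Consequently, whenever $P$ avoids $F$ and $|F|\le f$,
$$\phi_j(F)\cap\phi_j(P)=\emptyset\quad\text{for some }j. \tag{2}$$

Let $\mathcal D$ contain all demands of the form $(C,\phi_j(P))$ with $P\in\mathcal P$ and $1\le j\le R$. Their number is at most
$$R|\mathcal P|\binom{M+f}{f}\le R|\mathcal P|\,(e(2k+1))^f.$$
We apply Lemma 6 repeatedly to the demands that are not yet served. This yields $J=O(\Lambda+f\log k)$ forests that together serve all of $\mathcal D$.

The list $\mathcal A$ consists of the sets $\phi_j^{-1}(A_v)$, for all $j$ and all leaves $v$ of these forests. The index stores $U$ in sorted order, the values $\phi_j(u)$, and the coefficients of the forests. The bounds on size and construction time follow.

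Given $F$, we do the following for every $j$. We extend $\phi_j(F)$ to a set $C$ of exactly $f$ buckets, using buckets larger than $M$. In each forest, we explore the active nodes from the roots downward. We abandon the forest once we have seen $8t(h+1)$ of them. For every active leaf $v$ that we reach, we report the position of $\phi_j^{-1}(A_v)$.

Testing a child of an active node takes $f$ function evaluations. The total time is therefore $O^*(RJth)=O^*(\Lambda^2T_\lambda)$.

Every reported set contains $F$. Suppose $P\in\mathcal P$ avoids $F$, and choose $j$ by (2). Then $(C,\phi_j(P))$ belongs to $\mathcal D$, so some forest serves it. That forest is not abandoned. Since ancestors of active nodes are active, we reach a good leaf $v$. The reported set $\phi_j^{-1}(A_v)$ is disjoint from $P$. ∎

*Proof of Theorem 1.* If $G$ has no $k$-path, the oracle always answers no. Otherwise, take $\mathcal P$ and $U$ from Lemma 5 and apply Lemma 7 to $\{P\cap U:P\in\mathcal P\}$. Here $\Lambda=O(f\log k)$.

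We store the index. For each $A\in\mathcal A$, we also store one bit that records whether some $P\in\mathcal P$ avoids $A$. The size is $O^*(S_\lambda+B)=O^*(S_\lambda)$, and the construction time is as claimed.

On query $F$, we compute $F\cap U$ by binary search. We answer yes if and only if some member of $\mathcal A_{F\cap U}$ has its bit set. By the two covering properties, this happens exactly when some $P\in\mathcal P$ avoids $F\cap U$. The answer is correct by Lemma 5.

Finally, Stirling's formula gives $S_f=\frac{(f+k)^{f+k}}{f^fk^k}=O(\sqrt f\,B)$. ∎

### 2.4 Related Problems

The construction uses only that a solution is a set of at most $k$ elements that may fail. It therefore applies to undirected graphs and to other subgraphs with $k$ edges. For vertex failures, we identify paths with their vertex sets and replace $k$ by $k+1$.

The oracle can also report a path. For this, let $U$ contain all edges of $\mathcal P$, store $\mathcal P$, and replace the bits by pointers. The size becomes $O^*(kS_\lambda)$.

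*Proof of Corollary 4.* Consider every choice of two vertices and a set $F$ such that $G-F$ has a shortest path between them with at most $L$ edges. Put one such path into $\mathcal P$. Apply Lemma 7 with $U=E$, $k=L$, and $\lambda=f$, and take the subgraphs $G-A$ for $A\in\mathcal A$. Since $|\mathcal P|=n^{O(f)}$, we have $\Lambda=O(f\log n)$. ∎

## 3 Lower Bounds on the Size

We construct graphs in which few failures can force all longest paths to end at any one of many vertices. Each of these vertices then carries information of its own.

### 3.1 Selectors

An *$(N,\ell,g)$-selector* is a directed graph $H$ with a *source* that has no in-edges and $N$ *exits* that have no out-edges. It must satisfy two conditions.

- No path has more than $\ell$ edges, and every $\ell$-path leads from the source to an exit.
- For every exit $x$, there is a set $F_x$ of at most $g$ edges such that $H-F_x$ has an $\ell$-path and all its $\ell$-paths end in $x$.

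Selectors can be composed. Take an $(N,\ell,g)$-selector and identify each exit with the source of a private copy of an $(N',\ell',g')$-selector. A path that enters a copy cannot leave it. The result is therefore an $(NN',\ell+\ell',g+g')$-selector.

We use three elementary examples.

- A *path* with $\ell\ge0$ edges is a $(1,\ell,0)$-selector.
- An out-directed *star* with $d$ edges is a $(d,1,d-1)$-selector.
- Take a directed *cycle* on $d\ge2$ vertices. Give each of them an edge from the source and an edge to its own exit. A longest path visits the whole cycle. If a cycle edge fails, such a path must leave the cycle at the tail of that edge. This is a $(d,d+1,1)$-selector.

**Lemma 8.** *Suppose there is an $(N,\ell,g)$-selector with $g\le f-1$ and $\ell+2\tau\le k$, where $\tau\ge1$ is an integer. For sufficiently large $n$, every oracle as in Theorem 2 needs $\Omega(N\tau)$ words.*

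*Proof.* By composing with a path, we may assume $\ell+2\tau=k$. Take the selector and a disjoint matching $\mathcal M$ of $\lfloor n/4\rfloor$ directed edges. Add isolated vertices to reach $n$ vertices in total.

For each $Z\subseteq\mathcal M$ of size $N\tau$, we define a graph $G_Z$. Assign $\tau$ edges of $Z$ to each exit. Add $\tau$ connecting edges per exit, so that its assigned edges lie on a path with $2\tau$ edges starting at that exit. The $k$-paths of $G_Z$ are exactly the $\ell$-paths of the selector, each followed by the entire path attached to its exit.

An edge $e\in\mathcal M$ lies in $Z$ if and only if there is an exit $x$ such that $G_Z-(F_x\cup\{e\})$ has no $k$-path. These queries are valid for every $Z$, so a correct oracle determines $Z$. Some graph $G_Z$ thus requires
$$\log_2\binom{\lfloor n/4\rfloor}{N\tau}-O(1)=\Omega(N\tau\log n)$$
bits. For a randomized oracle, fix the random bits so that it is correct for at least half of the sets $Z$. This loses one more bit. ∎

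Composing cycles gives a bound of about $(k/f)^f$, because every failure needs its own part of the path. To reach $B\approx k^f/f!$, all failures must range over the same part.

### 3.2 Registers

The following gadget adapts the glued trees of [13]. A *register* of width $r\ge2$ and depth $b\ge1$ has a vertex $(x,j)$ for every binary string $x$ of length at most $b$ and every $j\in\mathbb Z_r$. For $|x|<b$, it also has vertices $u_{x,j}$ and $w_{x,j}$, and the edges of the two routes
$$(x,j)\to u_{x,j}\to w_{x,j}\to(x0,j),$$
$$(x,j+1)\to w_{x,j}\to u_{x,j}\to(x1,j+1).$$
The vertex $(x,j)$ is a *root* if $x$ is empty. It is a *leaf* with *label* $x$ if $|x|=b$.

A path in a register contains at most one vertex $(x,j)$ for each length of $x$, and at most two other vertices between consecutive lengths. So it has at most $3b+1$ vertices. We call it *full* if it has exactly that many. A full path follows whole routes, so it leads from a root to a leaf with the same index $j$. We say that it runs in *track* $j$.

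Consider $r$ full paths, one in each track. We claim that *they are vertex-disjoint if and only if their leaves have the same label.*

At a string $x$, the path in track $j$ uses the pair $u_{x,j},w_{x,j}$ if its next bit is $0$. It uses the pair with index $j-1$ if its next bit is $1$. Equal labels therefore give disjoint paths. If the labels are not all equal, let $x$ be their longest common prefix. For some $j\in\mathbb Z_r$, track $j$ continues with $0$ and track $j+1$ continues with $1$. Both paths then contain $u_{x,j}$, which proves the claim.

A *register graph* consists of $c$ registers of width $r$ and depth $b$, a directed path on $3b+1$ vertices called the *handle*, and a further vertex set $W$. It may have additional edges. Each of these starts at the last handle vertex, at a leaf, or in $W$. Each ends at a root or in $W$.

**Lemma 9.** *A path in a register graph has at most $\nu=(cr+1)(3b+1)+|W|$ vertices. A path with $\nu$ vertices starts with the entire handle, visits all of $W$, and contains a full path in every track. Within each register, all leaves that it visits have the same label.*

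*Proof.* Split the path at the additional edges, and consider the pieces that lie in registers. At most $cr$ pieces begin at a root, and each has at most $3b+1$ vertices.

Any other such piece is the beginning of the whole path and has at most $3b$ vertices. In that case, the path misses all $3b+1$ handle vertices, so it has fewer than $\nu$ vertices.

This proves the bound. Equality requires the entire handle, all of $W$, and $cr$ full pieces. These pieces are disjoint, so their labels agree within each register. ∎

**Lemma 10.** *For $1\le g<L$ and $b=\lceil\log_2\binom Lg\rceil$, there is a $\big(\binom Lg,\;L+(g+2)(3b+1),\;g\big)$-selector.*

*Proof.* Take one register of width $g+1$ and depth $b$, and let $W=\{v_0,\dots,v_L\}$. Give each $g$-element set $A=\{a_1<\dots<a_g\}\subseteq\{1,\dots,L\}$ its own label $x_A\in\{0,1\}^b$. The additional edges are:

- an edge from the end of the handle to $v_0$, and the edges of the path $v_0\to\dots\to v_L$;
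- an edge from every $v_i$ to every root;
- an edge from $(x_A,j)$ to $v_{a_j}$, for every $A$ and $1\le j\le g$.

The source is the first handle vertex, and the exits are the leaves $(x_A,0)$. Let $\ell=\nu-1=L+(g+2)(3b+1)$.

By Lemma 9, no path has more than $\ell$ edges. Moreover, an $\ell$-path starts at the source and visits leaves $(x,0),\dots,(x,g)$ with a common label $x$. It ends at $(x,0)$, since that leaf has no out-edge. It must therefore leave $(x,1)$, which implies $x=x_A$ for some $A$. So the path ends at an exit.

For the exit $(x_A,0)$, let $F_A=\{(v_{a-1},v_a):a\in A\}$. The following $\ell$-path avoids $F_A$, where every track is traversed to the label $x_A$:
$$\text{handle},\ \ v_0\dots v_{a_1-1},\ \ \text{track }1,\ \ v_{a_1}\dots v_{a_2-1},\ \ \dots,\ \ \text{track }g,\ \ v_{a_g}\dots v_L,\ \ \text{track }0 .$$

Conversely, let an $\ell$-path avoid $F_A$ and have label $x_{A'}$. It visits every $v_a$ with $a\in A$, and it can enter these vertices only from leaves. Hence $A\subseteq A'$, and so $A=A'$. ∎

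### 3.3 Choosing the Parameters

*Proof of Theorem 2.* Lemma 8 applied to a single vertex gives a lower bound of $\Omega(k)$. This settles the case $f=1$ and all cases in which $B$ is bounded.

*Part 1.* We may assume that $f\ge2$ and that $k$ is large. Apply Lemma 10 with
$$g=f-1,\qquad \tau=\lceil k/(8f)\rceil,\qquad L=k-2\tau-\lceil6f^2\log_2k\rceil .$$
We have $3b+1\le3f\log_2k$, so $(g+2)(3b+1)\le6f^2\log_2k$. Thus $\ell+2\tau\le k$.

By assumption, $f^2\log_2k$ is at most $k/f$ and also at most $k^{2/3}(\log_2 k)^{1/3}$. Hence $\delta=1-(L-g)/k$ satisfies $\delta=O(1/f)$ and $\delta\le1/2$. It follows that
$$\binom Lg\Big/\binom{k+g}{g}=\prod_{i=1}^g\frac{L-g+i}{k+i}\ge(1-\delta)^g=\Omega(1).$$
Since $B=\frac{k+f}{f}\binom{k+g}{g}$, we obtain $N\tau=\Omega(B)$.

*Part 2.* Let $q=\lfloor k/f\rfloor$, so that $B\le(e(q+2))^f$. Fix $g$ with $(3\sqrt g)^{1/g}\le2^{\varepsilon/2}$. For large $q$, Lemma 10 with $L=gq-O(g^2\log(gq))$ gives a selector of length at most $gq$. Its number of exits is
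$$(1-o(1))\frac{(gq)^g}{g!}\ge\frac{(eq)^g}{3\sqrt g},$$
where we use $g!\le e\sqrt g\,(g/e)^g$.

Compose $c=\lfloor(f-1)/g\rfloor$ of these selectors with $f-1-cg$ cycle selectors that have $d=q-1$. Let $\tau=\lfloor q/2\rfloor$. This uses $f-1$ failures, and $\ell+2\tau\le fq\le k$.

The cycles and $\tau$ contribute at most $g$ factors to $N\tau$, each at least $eq/9$. Therefore
$$N\tau\ge9^{-g}\,2^{-\varepsilon f/2}(eq)^f\ge9^{-g}\,2^{-\varepsilon f}B,$$
once $q$ is large enough in terms of $\varepsilon$.

*Part 3.* If $k\ge4f$, compose $f-1$ cycle selectors with $d=q-1$ and let $\tau=\lfloor q/2\rfloor$. Then $N\tau\ge(q/3)^f=2^{-O(f)}B$.

If $f\le k<4f$, then $B\le2^{5f}$ and the bound $\Omega(k)$ suffices.

If $f>k$, compose $k-2$ stars with $d=\lceil f/k\rceil$ and let $\tau=1$. This uses $(k-2)(d-1)<f$ failures. It gives $N\ge(f/k)^{k-2}$, while $B\le(2ef/k)^k$. ∎

## 4 Lower Bounds on the Query Time

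We first show that the trade-off in Lemma 7 cannot be improved beyond factors polynomial in $f$ and $k$.

**Lemma 11.** *Let $|U|=2fk$ and let $\mathcal P$ contain all $k$-element subsets of $U$. If a covering for $\mathcal P$ has $|\mathcal A_F|\le T_\lambda/4$ for all $F$, then $|\mathcal A|\ge S_\lambda/4$.*

*Proof.* Let $p=\lambda/(\lambda+k)$. Choose a uniformly random $f$-element set $F\subseteq U$, and then a uniformly random $k$-element set $P\subseteq U\setminus F$.

For a set $A$ of density $a=|A|/|U|$, we have $\Pr[F\subseteq A]\le a^f$. Given any $F\subseteq A$, the probability that $P$ avoids $A$ is at most
$$\Big(\frac{|U|-|A|}{|U|-f}\Big)^k=(1-a)^k\Big(1-\frac1{2k}\Big)^{-k}\le2(1-a)^k .$$

If $a\ge p$, this is at most $2/T_\lambda$. So $P$ avoids a member of $\mathcal A_F$ of density at least $p$ with probability at most $1/2$. Hence, with probability at least $1/2$, some member of density less than $p$ contains $F$ and is avoided by $P$.

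The function $a^f(1-a)^k$ increases on $[0,f/(f+k)]$, and this interval contains $p$. Each such member thus accounts for probability at most $2p^f(1-p)^k=2/S_\lambda$. There must be at least $S_\lambda/4$ of them. ∎

For arbitrary oracles, we use the following result of Hermelin et al. [8]. Set Cover, parameterized by the size of the universe, is complete for $\mathsf{WK}[1]$ under polynomial parameter transformations. A polynomial Turing compression for it therefore gives one for the whole class.

The first half of the next proof is a static reduction in the spirit of [13], for which we claim no novelty. The second half uses the memory of the oracle as the language to be queried.

*Proof of Theorem 3.* Consider a Set Cover instance with universe $W=\mathbb Z_r$, distinct sets $X_1,\dots,X_s$, and budget $c$. We may assume $r,s\ge2$ and $1\le c\le r$. Let $b=\lceil\log_2s\rceil\le r$, and give each set its own label in $\{0,1\}^b$.

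Form a register graph $H$ from $W$ and $c$ registers of width $r$ and depth $b$. Join the last handle vertex, every leaf, and every element of $W$ to all roots. In each register, also join the leaf $(x,j)$ to the element $j\in W$ whenever $x$ labels a set containing $j$. Let $k=\nu-1=O(r^3)$.

Suppose $H$ has a $k$-path. By Lemma 9, it chooses one label per register and visits every element of $W$. Elements can be entered only from leaves, so the chosen labels describe a cover with at most $c$ sets.

Conversely, given a cover, assign its sets to the registers, with repetitions if necessary. Traverse all $cr$ tracks in turn, each to the label of its register. Visit each element $j$ once, directly after track $j$ of a register whose set contains $j$. This is a $k$-path.

The number $n$ of vertices of $H$ is polynomial in the input size, and $\log n=O(r)$. Let $K_n$ be the complete directed graph and let $f=n(n-1)$. For every pair $(n,k)$, fix a correct oracle for $K_n$ with these parameters. Since $B\le(f+1)^k\le n^{2k}$, this oracle has $2^{O(k\log n)}$ bits. Let $\mathcal L$ be the language of binary-encoded triples $(n,k,i)$ for which its $i$-th bit is $1$. This language does not depend on the Set Cover instance.

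To solve the instance, simulate the query $F=E(K_n)\setminus E(H)$. Answer every access to the memory of the oracle by queries to $\mathcal L$. The simulation takes polynomial time, and each query has length $O(k\log n)=O(r^4)$. This is a polynomial Turing compression. ∎
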